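\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Quantization of large-scale traces by flux insertion}
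\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig and Thiang proved that the Kubo and Kitaev trace formulas, extended to any number of regions in any proper metric space, take values in explicit discrete subgroups of $\C$. We give a short, direct proof. The Kubo trace is the winding number of a family of operators on a torus. Taking iterated group commutators makes this family a trace-class perturbation of the identity without changing its winding number, which reduces the claim to Bott's classical theorem on matrix-valued maps. The Kitaev case follows by eliminating the regions of the partition one at a time.
\end{abstract}

\section{Introduction}

Some integers in index theory and in physics first appear as traces which have no visible reason to be integral. The simplest is $\Tr(UXU^{-1}-X)$, for an invertible operator $U$ of finite propagation and the projection $X$ onto a half-line. Traces of this kind occur in Roe's work on partitioned manifolds \cite{Roe88}. In two dimensions, the Hall conductance of a projection $P$ is computed by the Kubo formula
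\[
2\pi i\cdot\Tr\big(P\big[[X,P],[Y,P]\big]\big),
\]
which involves two half-planes, and also by a formula of Kitaev \cite[App.~C]{Kitaev}, which involves three sectors.

Ludewig and Thiang \cite{LT} extended these formulas to $n$ half-spaces, respectively $n+1$ sectors, in a proper metric space, and showed that they remain quantized. Their proof compares Mayer--Vietoris sequences in coarse homology and in homotopy $K$-theory, by way of cyclic homology and Chern characters.

\paragraph{Main results.}
We give a new proof of their quantization theorem \cite[Thm.~2.21]{LT}, restated below as Theorem~\ref{ThmMain}. It covers both pairings, in even and odd degree, with the same constants and hypotheses. It also exhibits each integer as the degree of an explicit map. We quote two classical results: Bott's integrality theorem for maps $S^{2m+1}\to\GL_N(\C)$, and the cyclicity of the operator trace. Nothing is assumed from \cite{LT}, and no homology theory is needed. The optimality of the constants is a separate result \cite[\S5.5]{LT}, which we do not revisit.

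\paragraph{Method of proof.}
To a half-space $X_j$ we attach the gauge transformation $g_j=z_jX_j+X_j^c$, with $z_j$ on the unit circle. For $g=g_1\cdots g_n$, the Kubo pairing of $U$ is, up to normalization, the winding number integral of $z\mapsto gUg^{-1}$ over the $n$-torus. This alone does not give integrality, since the family is far from finite-dimensional.

The key step is to divide the family by its restriction to $z_j=1$. The restriction depends on too few variables to have a winding number, so the integral is unchanged. The quotient, however, differs from the identity only near the boundary of $X_j$. After $n$ such divisions we obtain the iterated group commutator
\[
W=(g_n,(\cdots(g_2,(g_1,U))\cdots)),\qquad (a,b):=aba^{-1}b^{-1}.
\]
It differs from the identity only where all the boundaries meet. Hence $W-1$ is trace-class, and Bott's theorem applies to finite-rank truncations of $W$. An idempotent $P$ is handled by using the loop $wP+1-P$ in place of $U$.

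For a partition, we declare the last region to be a half-space and distribute its points among the nearest remaining regions. If $q$ regions remain, this multiplies the pairing by $q$. Repeating the step turns a Kitaev pairing into a Kubo pairing, at the cost of a factor $n!$.

\paragraph{History.}
Averaging the Hall conductance over a torus of fluxes goes back to Avron and Seiler \cite{AS} and to Niu, Thouless and Wu \cite{NTW}. For $n=2$, Kitaev \cite{Kitaev} derived integrality from the determinant of a group commutator; rigorous versions are in \cite{EF,LT2,Thiang}. That argument exponentiates the compression $PXP$. We exponentiate $X$ itself, which keeps all operators of finite propagation. The loop $wP+1-P$ is the usual Bott map, commutators of maps are familiar from Samelson products, and Lemma~\ref{LemAdditive} is the standard rotation argument for a closed graded trace in the sense of Connes \cite{Connes}.

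The factor $n!$ is the equipartition principle of \cite[\S5.2]{LT}. Our induction discards the same kind of error terms as the proof given there, but it replaces the sum rule, the equipartition theorem and the classifying map by a single step. That such terms vanish is an instance of the vanishing of pairings with coboundaries \cite{Kitaev,Roe93}.

Among later works, Bunke \cite{Bunke} studies related Chern characters in coarse homotopy theory. Martinian and Stoiber \cite{MS} prove Kubo index formulas for rapidly decaying operators on $\R^d$, by reduction to the standard half-spaces. Drouot \cite{Drouot} presents an elementary proof of this reduction on $\Z^{2m}$. These last two papers concern Euclidean space and do not contain Theorem~\ref{ThmMain}.

\paragraph{Structure of the paper.}
Section~\ref{SecPairings} defines the pairings and states the theorem. Section~\ref{SecWinding} proves an integrality result for winding numbers which involves no geometry. Section~\ref{SecProof} applies it to the Kubo pairings and then deduces the Kitaev case.

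\section{The trace pairings}\label{SecPairings}

Throughout, $M$ is a proper metric space. A Borel set is identified with its indicator function, so that $Y^c=\one-Y$. We write $Y^R=\{x:\dist(x,Y)\le R\}$, where $\dist(x,\emptyset)=\infty$.

\subsection{Partitions, half-spaces and operators}

\begin{definition}
Subsets $Y_1,\dots,Y_p$ of $M$ are \emph{coarsely transverse} if $Y_1^R\cap\dots\cap Y_p^R$ is bounded for every $R$. A \emph{coarsely transverse partition} is a partition of $M$ into Borel sets $A_0,\dots,A_n$ with this property. Borel sets $X_1,\dots,X_n$ are \emph{coarsely transverse half-spaces} if $X_1,X_1^c,\dots,X_n,X_n^c$ are coarsely transverse.
\end{definition}

Let $\cH$ be an $M$-module, that is, a separable Hilbert space with a non-degenerate $*$-representation of $C_0(M)$. The representation extends to bounded Borel functions. A bounded operator $S$ has \emph{finite propagation} if, for some $R>0$, we have $fSf'=0$ whenever the supports of the functions $f,f'$ are at distance at least $R$. In that case
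\begin{equation}\label{EqProp}
SY=Y^RSY\qquad\text{and}\qquad YS=YSY^R
\end{equation}
for every Borel set $Y$. An operator $T$ is \emph{locally trace-class} if $KT$ and $TK$ are trace-class for all bounded Borel sets $K$.

Fix $k\ge1$. Let $\sA$ be the unital algebra of finite propagation operators on $\cH^{\oplus k}$, and let $\sB\subseteq\sA$ consist of its locally trace-class elements. Put $\sB^+=M_k(\C)+\sB$. The \emph{scalar} operators $M_k(\C)$ commute with all functions. In \cite{LT}, the algebra $\sB^+$ is denoted by $M_k(\sB(M)^+)$. For a Borel set $Y$, let $\langle Y\rangle$ be the ideal of $\sA$ generated by $Y$. All ideals are two-sided, and need not be closed.

\begin{lemma}\label{LemLocal}
The subspace $\sB$ is an ideal of $\sA$. If $Y_1,\dots,Y_p$ are coarsely transverse Borel sets, then:
\begin{enumerate}[\normalfont(1)]
\item every element of $\sB\cap\langle Y_1\rangle\cap\dots\cap\langle Y_p\rangle$ is trace-class;
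\item if two of the sets are disjoint, then $T_0Y_1T_1\cdots Y_pT_p$ is trace-class for all $T_i\in\sB^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\in\sA$, $T\in\sB$, and let $K$ be a bounded Borel set. By \eqref{EqProp}, the operators $KST=KSK^RT$ and $TSK=TK^RSK$ are trace-class. So are $STK$ and $KTS$. Hence $\sB$ is an ideal.

(1) By \eqref{EqProp}, any $T\in\langle Y\rangle$ satisfies $T=Y^RT$ for all large $R$. An element $T$ of the intersection therefore equals $KT$, where $K=Y_1^R\cap\dots\cap Y_p^R$ is bounded.

(2) Write each $T_i$ as a scalar plus an element of $\sB$, and expand. The term with only scalars contains the factor $Y_1\cdots Y_p=0$. All other terms are covered by (1).
\end{proof}

We use the cyclicity of the trace in the following form, a standard consequence of Lidskii's theorem \cite[Cor.~3.8]{Simon}: if $S,T$ are bounded and both $ST$ and $TS$ are trace-class, then $\Tr(ST)=\Tr(TS)$.

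\subsection{The quantization theorem}

If $n$ is even, we fix an idempotent $P\in\sB^+$ and put $T_i=P$ for $i=0,\dots,n$. If $n$ is odd, we fix an invertible $U$ with $U,U^{-1}\in1+\sB$, and put $T_i=U$ for even $i$ and $T_i=U^{-1}$ for odd $i$. In both cases,
\[
\Omega(f_0,\dots,f_n):=\sum_{\sigma\in S_{n+1}}\sgn(\sigma)\, f_{\sigma_0}T_0f_{\sigma_1}T_1\cdots f_{\sigma_n}T_n
\]
is a bounded operator, multilinear and alternating in the bounded Borel functions $f_i$.

\begin{definition}
Let $T$ stand for $P$ or $U$. The \emph{Kitaev pairing} with a coarsely transverse partition, and the \emph{Kubo pairing} with coarsely transverse half-spaces, are
\begin{align*}
[T;A_0,\dots,A_n]&:=\Tr\Omega(A_0,\dots,A_n),\\
[T;X_1,\dots,X_n]&:=\Tr\Omega(\one,X_1,\dots,X_n).
\end{align*}
For $n=0$, transversality means that $M$ is bounded. Both pairings are then defined as $\Tr(P-P_0)$, where the idempotent $P_0\in M_k(\C)$ is the scalar part of $P$.
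\end{definition}

\begin{theorem}[Ludewig--Thiang]\label{ThmMain}
Let $A_0,\dots,A_n$ be a coarsely transverse partition of $M$, and let $X_1,\dots,X_n$ be coarsely transverse half-spaces. If $n=2m$, then
\[
[P;A_0,\dots,A_n]\in\frac{m!}{(2\pi i)^m(2m)!}\,\Z,\qquad
[P;X_1,\dots,X_n]\in\frac{m!}{(2\pi i)^m}\,\Z.
\]
If $n=2m+1$, then
\[
[U;A_0,\dots,A_n]\in\frac{1}{(2\pi i)^m\,m!}\,\Z,\qquad
[U;X_1,\dots,X_n]\in\frac{(2m+1)!}{(2\pi i)^m\,m!}\,\Z.
\]
\end{theorem}

\subsection{Commutator formulas and existence of the traces}

Let $n\ge1$. The Kitaev pairings exist by Lemma~\ref{LemLocal}(2). For the Kubo pairings we rederive the usual commutator formulas, compare \cite[\S2.4]{LT}.

Let $\xi_1,\xi_2,\dots$ be anticommuting symbols which commute with operators. Given functions $f_1,\dots,f_n$, put $F=\sum_jf_j\xi_j$. Since functions commute, $F^2=0$.

\begin{lemma}\label{LemCommutator}
The expression $\Omega(\one,f_1,\dots,f_n)\,\xi_1\cdots\xi_n$ equals
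\begin{align}
(PF)^nP&=P[F,P]^n&&\text{if }n=2m,\label{EqEven}\\
(GF)^mG-(FG)^mF&=(-1)^{m+1}\big([F,U]U^{-1}\big)^n&&\text{if }n=2m+1,\label{EqOdd}
\end{align}
where $G=UFU^{-1}$.
\end{lemma}

\begin{proof}
Sorting the permutations by the position of $\one$, we obtain
\[
\sum_{i=0}^n(-1)^i\,(FT_0\cdots FT_{i-1})\,T_i\,(FT_{i+1}\cdots FT_n).
\]
For even $n$, the terms with $i\ge1$ are $(-1)^i(FP)^n$ and cancel, leaving $(PF)^nP$. Now \eqref{EqEven} follows from $P[F,P]^2=-PF(1-P)FP=PFPFP$.

For odd $n$, the terms with $0<i<n$ contain $FT_{i-1}T_iF=F^2=0$. The other two give the left side of \eqref{EqOdd}. Since $F^2=G^2=0$, this equals $(-1)^m(G-F)^n$, and $G-F=-[F,U]U^{-1}$.
\end{proof}

For coarsely transverse half-spaces $X_1,\dots,X_n$, define the ideals
\begin{equation}\label{EqIdeals}
\sJ_j=\sB\cap\langle X_j\rangle\cap\langle X_j^c\rangle .
\end{equation}
Their intersection consists of trace-class operators, by Lemma~\ref{LemLocal}(1). Moreover,
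\begin{equation}\label{EqCommIdeal}
[X_j,T]=-[X_j^c,T]\in\sJ_j\qquad\text{for all }T\in\sB^+,
\end{equation}
because scalars commute with $X_j$. For $f_j=X_j$, every term on the right side of \eqref{EqEven} or \eqref{EqOdd} has a factor from each $\sJ_j$. So the Kubo pairings exist.

\section{Winding numbers of operator families}\label{SecWinding}

In this section, $\ell=2m+1$ is odd, $\sA$ is any unital algebra of bounded operators on a separable Hilbert space, and $\sJ_1,\dots,\sJ_\ell$ are any ideals of $\sA$ whose intersection consists of trace-class operators.

\subsection{Definition and additivity}

Consider differential forms $\sum_I a_I\,\xi_I$ on the torus $\T^\ell=\{|z_1|=\dots=|z_\ell|=1\}$. Here $\xi_j=dz_j/z_j$, the sum runs over subsets $I\subseteq\{1,\dots,\ell\}$, and each $a_I$ is a Laurent polynomial in $z_1,\dots,z_\ell$ with coefficients in $\sA$. Thus $d=\sum_j\xi_j\partial_j$, with $\partial_j=z_j\,\partial/\partial z_j$.

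Call such a form \emph{localized} if the coefficients of $a_I$ lie in $\sJ_j$ whenever $j\in I$. The localized forms are an algebra which contains all $0$-forms. A localized top form $\omega=a\,\xi_1\cdots\xi_\ell$ has trace-class coefficients, so we may define
\[
\tau(\omega):=\Tr(\text{constant term of }a)=\frac1{(2\pi i)^\ell}\int_{\T^\ell}\Tr\omega .
\]
This functional satisfies
\begin{equation}\label{EqTau}
\tau(\omega\eta)=\tau(\eta\omega),\qquad \tau(d\zeta)=0,
\end{equation}
whenever $\omega,\eta,d\zeta$ are localized and the total degrees are $\ell$. The first identity is the cyclicity of the trace, applied to each pair of coefficients. It has no sign because $\omega$ or $\eta$ has even degree. The second holds because $\partial_ja$ never has a constant term.

\begin{definition}
Let $\cG$ be the set of invertible elements $V$ of $\sA[z_1^{\pm1},\dots,z_\ell^{\pm1}]$ for which $dV$ is localized. By the Leibniz rule, $\cG$ is a group. The \emph{winding number} of $V\in\cG$ is
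\[
\nu(V):=\tau\big((dV\,V^{-1})^\ell\big).
\]
\end{definition}

\begin{lemma}\label{LemAdditive}
For $V,V'\in\cG$, we have $\nu(VV')=\nu(V)+\nu(V')$.
\end{lemma}

\begin{proof}
Pass to $2\times2$ matrices over $\sA$ and over the $\sJ_j$. Let $\rho_t$ be the matrix of rotation by the angle $t$. The path
\[
H=(V\oplus1)\,\rho_t\,(V'\oplus1)\,\rho_t^{-1},\qquad 0\le t\le\pi/2,
\]
joins $VV'\oplus1$ to $V\oplus V'$. It suffices to show that $\nu(H)$ does not depend on $t$.

Put $\alpha=dH\,H^{-1}$ and $\gamma=\dot HH^{-1}$, the dot denoting the $t$-derivative. The form $\alpha$ is a polynomial in $\cos t$ and $\sin t$ whose coefficients are localized forms. Hence $\dot\alpha$ is localized, and we may differentiate under $\tau$. We have
\[
\dot\alpha=d\gamma+\gamma\alpha-\alpha\gamma\qquad\text{and}\qquad d\alpha=\alpha^2.
\]
In particular, $d\gamma$ is localized and the even power $\alpha^{\ell-1}$ is closed. By \eqref{EqTau},
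\[
\frac1\ell\,\frac{d}{dt}\tau(\alpha^\ell)=\tau(\dot\alpha\,\alpha^{\ell-1})
=\tau\big(d(\gamma\alpha^{\ell-1})\big)+\tau(\gamma\alpha^\ell)-\tau(\alpha\gamma\alpha^{\ell-1})=0.\qedhere
\]
\end{proof}

\subsection{Integrality}

We recall the classical result about matrices on which the proof rests. It is a consequence of Bott periodicity \cite{Bott}; for this formulation, see \cite{BS} or \cite[\S1]{Getzler}.

\begin{theorem}[Bott]\label{ThmBott}
For every smooth map $W\colon S^{2m+1}\to\GL_N(\C)$,
\[
\frac{m!}{(2m+1)!\,(2\pi i)^{m+1}}\int_{S^{2m+1}}\Tr\big((dW\,W^{-1})^{2m+1}\big)\in\Z .
\]
\end{theorem}

The same conclusion holds for a smooth map on $\T^\ell$ which equals $1$ whenever some $z_j=1$. To see this, view it as a map on the cube $[0,2\pi]^\ell$. Substitute in each coordinate a smooth non-decreasing surjection of $[0,2\pi]$ which is constant near both ends. The integral is unchanged, and the new map equals $1$ near the boundary of the cube. It therefore defines a smooth map on $S^\ell$.

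\begin{proposition}\label{PropWinding}
For every $V\in\cG$,
\[
\nu(V)\in\frac{(2m+1)!}{(2\pi i)^m\,m!}\,\Z .
\]
\end{proposition}

\begin{proof}
Let $e_j$ be the substitution $z_j=1$. The $e_j$ are commuting idempotent endomorphisms of $\cG$. Any element in the image of $e_j$ has winding number zero, since its differential does not involve $\xi_j$. Define
\[
V_0=V,\qquad V_j=V_{j-1}\,(e_jV_{j-1})^{-1},\qquad W=V_\ell .
\]
By Lemma~\ref{LemAdditive}, $\nu(W)=\nu(V)$. We have $e_jV_j=1$, and $e_iV_{j-1}=1$ implies $e_iV_j=1$. Hence $e_jW=1$ for all $j$.

Since $dW$ is localized, the coefficient in $W$ of any monomial involving $z_j$ lies in $\sJ_j$. So all coefficients of $W-1=W-e_jW$ lie in $\sJ_j$. As this holds for every $j$, the coefficients of $W-1$ are trace-class.

Choose finite-rank orthogonal projections $\Pi_N$ increasing strongly to $1$, and put
\[
W_N=1+\Pi_N(W-1)\Pi_N .
\]
The finitely many coefficients of $W_N-W$ tend to zero in trace norm. So $W_N-W$ and $dW_N-dW$ tend to zero in trace norm, uniformly on $\T^\ell$. It follows that $W_N(z)$ is invertible for large $N$, that $W_N^{-1}\to W^{-1}$ uniformly in operator norm, and that
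\[
\nu(W)=\lim_{N\to\infty}\frac1{(2\pi i)^\ell}\int_{\T^\ell}\Tr\big((dW_N\,W_N^{-1})^\ell\big).
\]
Each $W_N$ is the direct sum of an identity operator and a smooth matrix-valued map which equals $1$ whenever some $z_j=1$. By Theorem~\ref{ThmBott}, every term of the sequence lies in the stated subgroup. This subgroup is closed, so it contains the limit.
\end{proof}

\section{Proof of the quantization theorem}\label{SecProof}

We return to the notation of Section~\ref{SecPairings}.

\subsection{The Kubo pairings}\label{SecKubo}

Let $X_1,\dots,X_n$ be coarsely transverse half-spaces, with ideals $\sJ_1,\dots,\sJ_n$ as in \eqref{EqIdeals}. Put
\[
g=\prod_{j=1}^n(z_jX_j+X_j^c),\qquad F=\sum_{j=1}^nX_j\xi_j .
\]
Then $g^{-1}$ is obtained by replacing each $z_j$ with $z_j^{-1}$, and $dg=gF=Fg$.

\paragraph{Odd $n=2m+1$.}
Take $\ell=n$ and $V=gUg^{-1}$. The form $dV=g[F,U]g^{-1}$ is localized by \eqref{EqCommIdeal}, so $V\in\cG$. By \eqref{EqTau} and \eqref{EqOdd},
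\[
\nu(V)=\tau\big(([F,U]U^{-1})^n\big)=(-1)^{m+1}\,[U;X_1,\dots,X_n].
\]
Proposition~\ref{PropWinding} now gives the claim of Theorem~\ref{ThmMain} for this pairing.

\paragraph{Even $n=2m\ge2$.}
Take $\ell=n+1$, $\sJ_\ell=\sA$, and write $w=z_\ell$. Put
\[
u=wP+1-P,\qquad V=gug^{-1}.
\]
Then $u^{-1}=w^{-1}P+1-P$, and
\[
dV\,V^{-1}=g\,(P\xi_\ell+\beta)\,g^{-1},\qquad\text{where }\beta=(w-1)[F,P]\,u^{-1}.
\]
Both $P\xi_\ell$ and $\beta$ are localized, so $V\in\cG$. From $P[F,P]=[F,P](1-P)$ we get $u^{-1}[F,P]u^{-1}=w^{-1}[F,P]$, and hence
\[
\beta^2=(w-1)^2w^{-1}[F,P]^2 .
\]
Every non-zero term of $(P\xi_\ell+\beta)^{n+1}$ contains $P\xi_\ell$ exactly once. The constant term of $(w-1)^{2m}w^{-m}$ is $(-1)^m\binom{2m}{m}$. So \eqref{EqTau} and \eqref{EqEven} give
\[
\nu(V)=(n+1)\,\tau(P\beta^n\xi_\ell)=(-1)^m\,\frac{(2m+1)!}{(m!)^2}\,[P;X_1,\dots,X_n].
\]
By Proposition~\ref{PropWinding}, the pairing lies in $\frac{m!}{(2\pi i)^m}\Z$, as claimed.

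\paragraph{The case $n=0$.}
Here $M$ is bounded, so $\sB$ consists of trace-class operators. Take $\ell=1$, $\sJ_1=\sB$ and $V=u_0^{-1}u$, with $u$ as above and $u_0=wP_0+1-P_0$. Then $dV\,V^{-1}=u_0^{-1}(P-P_0)u_0\,\xi_1$. Hence $\Tr(P-P_0)=\nu(V)\in\Z$, which settles both pairings for $n=0$.

\begin{remark}
For $V=gUg^{-1}$, the family $W$ in the proof of Proposition~\ref{PropWinding} is the iterated commutator from the introduction. For $n\ge1$, the geometry of $M$ entered only through the ideals. The Kubo pairings are thus quantized for commuting idempotents $X_j$ in any unital operator algebra containing $P$, respectively $U^{\pm1}$, provided that the commutators $[X_j,P]$, respectively $[X_j,U]$, lie in ideals $\sJ_j$ with trace-class intersection.
\end{remark}

\subsection{The Kitaev pairings}

Let $n\ge1$. For bounded operators, write $S\equiv S'$ if $S-S'$ is trace-class with trace zero. We do not require $S$ or $S'$ to be trace-class.

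\begin{lemma}\label{LemVanish}
Let $2\le q\le n$. Suppose that the Borel sets
\[
Y_1,\dots,Y_q,\ X_{q+1},X_{q+1}^c,\dots,X_n,X_n^c
\]
are coarsely transverse and that $Y_1\cap Y_2=\emptyset$. Then $\Omega(\one,Y_1,\dots,Y_q,X_{q+1},\dots,X_n)\equiv0$.
\end{lemma}

\begin{proof}
Assume first that $q=n$. Expand the left side of \eqref{EqEven} or \eqref{EqOdd}, with $f_j=Y_j$. By Lemma~\ref{LemLocal}(2), every resulting product is trace-class, and so are its cyclic rearrangements.

For even $n$, the trace is $\sum_{\sigma\in S_n}\sgn(\sigma)\Tr(PY_{\sigma_1}\cdots PY_{\sigma_n})$. This vanishes, since an $n$-cycle preserves each trace and has sign $-1$. For odd $n$, we have $m\ge1$. Moving the last factor of $(GF)^mG$ or $(FG)^mF$ to the front produces $G^2=0$ or $F^2=0$, so again the trace vanishes.

Now let $q<n$. By cutting $Y_1$ into finitely many pieces and using linearity, we may assume that for each $j>q$, it is contained in $X_j$ or in $X_j^c$. Let $Y_j$ be the other one of these two sets. Because $\one$ is among the arguments, replacing $X_j$ by $Y_j$ changes $\Omega$ at most by a sign. The sets $Y_1,\dots,Y_n$ are coarsely transverse, since $Y_1^R\cap Y_j^R\subseteq X_j^R\cap(X_j^c)^R$. So the first case applies.
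\end{proof}

\begin{lemma}\label{LemStep}
Let $1\le q\le n$, and let $B_0,\dots,B_q$ be a Borel partition of $M$. Let $X_{q+1},\dots,X_n$ be Borel sets such that
\[
B_0,\dots,B_q,\ X_{q+1},X_{q+1}^c,\dots,X_n,X_n^c
\]
are coarsely transverse. Put $X_q=B_q$. Then there is a Borel partition $C_0,\dots,C_{q-1}$ of $M$ such that
\begin{equation}\label{EqNewFamily}
C_0,\dots,C_{q-1},\ X_q,X_q^c,\dots,X_n,X_n^c
\end{equation}
are coarsely transverse, and
\[
\Omega(C_0,\dots,C_{q-1},X_q,\dots,X_n)\equiv q\cdot\Omega(B_0,\dots,B_q,X_{q+1},\dots,X_n).
\]
\end{lemma}

\begin{proof}
Assign each $x\in B_q$ to the least index $j<q$ which minimizes $\dist(x,B_j)$. Let $C_j$ be the union of $B_j$ and the points assigned to $j$. These sets form a Borel partition, and every $y\in C_j$ satisfies $\dist(y,B_j)=\dist(y,B_q^c)$. The triangle inequality then gives
\[
C_j^R\cap(B_q^c)^R\subseteq B_j^{3R},
\]
so the sets \eqref{EqNewFamily} are coarsely transverse.

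We omit the arguments $X_{q+1},\dots,X_n$ from the notation. Since $B_q=\one-\sum_{i<q}B_i$ and $\sum_jC_j=\one$, and since $\Omega$ is alternating,
\[
\Omega(C_0,\dots,C_{q-1},B_q)=-\sum_{i<q}\Omega(C_0,\dots,C_{q-1},B_i)
=-\sum_{i<q}\Omega(C_0,\dots,\underset{i}{\one},\dots,C_{q-1},B_i).
\]
In the $i$-th term, replace $C_j$ by $B_j$ for one $j\ne i$ after another. The error made at step $j$ is a value of $\Omega$ whose displayed arguments are, in some order,
\[
\one,\qquad C_j-B_j=C_j\cap X_q,\qquad B_i=C_i\cap X_q^c,
\]
and one subset of each remaining $C_l$. The two sets shown are disjoint, and the transversality required in Lemma~\ref{LemVanish} is inherited from \eqref{EqNewFamily}. Hence every error is $\equiv0$. Finally, $\one=B_0+\dots+B_q$ gives
\[
\Omega(B_0,\dots,\underset{i}{\one},\dots,B_{q-1},B_i)
=\Omega(B_0,\dots,\underset{i}{B_q},\dots,B_{q-1},B_i)
=-\Omega(B_0,\dots,B_q).
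\]
Summing over the $q$ values of $i$ proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmMain}]
Starting from the partition $A_0,\dots,A_n$, apply Lemma~\ref{LemStep} for $q=n,n-1,\dots,1$. The last partition has the single member $M$. We obtain coarsely transverse half-spaces $X_1,\dots,X_n$ such that
\[
\Omega(\one,X_1,\dots,X_n)\equiv n!\cdot\Omega(A_0,\dots,A_n).
\]
Thus each Kitaev pairing is $1/n!$ times a Kubo pairing of the same operator. Dividing the subgroups found in Section~\ref{SecKubo} by $n!$ gives the two remaining assertions.
\end{proof}

\end{document}
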